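\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\parskip\medskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}
\newtheorem{result}{Result}
\def\a{\alpha}
\def\eps{\varepsilon}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\cO{\mathcal O}
\def\cH{\mathcal H}
\def\cR{\mathcal R}
\def\ze{\mathcal Z}
\def\sZ{\mathsf Z}
\def\MSE{\mathrm{MSE}}
\def\err{\mathrm{err}}
\def\Var{\mathrm{Var}}
\def\HS{\mathrm{HS}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Sharp rates in the rigidity hierarchy of Gaussian zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
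Ghosh and Krishnapur proved that the zeros of the $\a$-Gaussian analytic function outside a bounded set determine the moments of order $k\le1/\a$ of the zeros inside it. We find how accurately these moments are determined when only the zeros of modulus less than $R$ are seen. The optimum is taken over all measurable predictors, and the constants are exact. For the number of zeros, the least probability of error is $\exp(-(c_\a+o(1))R^{2/\a})$ with an explicit $c_\a$. For the $k$-th moment, the least mean square error is asymptotic to an explicit multiple of $R^{2k-2/\a}$ if $1\le k<1/\a$, and of $1/\log R$ if $k=1/\a$. For growing discs we obtain one formula for all moments, rigid or not, together with a conditional central limit theorem. We also find how wide an annulus must be to determine the number of zeros that it surrounds. For the planar Gaussian entire function and a disc of radius $r$, the threshold width is $r^{1/3}$.
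\end{abstract}

\section{Introduction}

\subsection{Background}
Erase the points of a point process that lie in a bounded set. For some strongly correlated processes, certain statistics of the erased points can be computed, with probability one, from the points that remain. This is the rigidity phenomenon of Ghosh and Peres \cite{GP}. Ghosh and Krishnapur \cite{GK} showed that it comes in a hierarchy, by exhibiting Gaussian entire functions whose zeros have as many rigid moments as one wishes.

Such statements use the whole infinite configuration outside the hole. An observer with a finite window has to make errors, and the size of the unavoidable error measures the strength of each level of the hierarchy. Linear statistics give upper bounds for this error. They give no lower bounds, since the observer may use the data nonlinearly. In this paper we determine the error asymptotically for the models of \cite{GK}.

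The results are stated in Section~\ref{sec:results}. Section~\ref{sec:prelim} collects the tools, and Sections~\ref{sec:moments} and \ref{sec:number} prove the two theorems. Section~\ref{sec:appendix} proves a stability lemma on which the lower bounds rest.

\subsection{Setup and fundamental notions}
Fix $\a>0$. The $\a$-Gaussian analytic function ($\a$-GAF) is
\[
f(z)=\sum_{n\ge0}\xi_ne_n(z),\qquad e_n(z)=\frac{z^n}{(n!)^{\a/2}},
\]
with independent standard complex Gaussian coefficients $\xi_n$. The case $\a=1$ is the planar Gaussian entire function. Let $\ze$ be the zero set of $f$, and let $B_R=\{|z|<R\}$. For a bounded Borel set $D\subset B_R$ put
\[
p_k=\sum_{z\in\ze\cap D}z^k\quad(k\ge0),\qquad \cO=\sigma\{\ze\cap(B_R\setminus D)\}.
\]
Thus $p_0$ is the number of zeros in the hole $D$, and $\cO$ is the information available to the observer.

\begin{definition}[Optimal errors]
With infima over all $\cO$-measurable random variables, set
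\[
\err(D,R)=\inf_{\hat p}\P\{\hat p\ne p_0\},\qquad
\MSE_k(D,R)=\inf_T\E|p_k-T|^2=\E\,\Var(p_k\mid\cO).
\]
We allow $R=\infty$. The $k$-th moment is rigid if $\MSE_k(D,\infty)=0$.
\end{definition}

Limits are taken along arbitrary sequences in one of two regimes.
\begin{itemize}
\item[(F)] \emph{Fixed hole:} $D$ is a fixed bounded Borel set of positive area, and $R\to\infty$. Put $N_0=1$.
\item[(G)] \emph{Growing hole:} $D=B_r$ with $r<R<\infty$ and $r\to\infty$. Put $N_0=r^{2/\a}$.
\end{itemize}
In both regimes, write
\[
N=R^{2/\a},\qquad \delta=1-N_0/N.
\]
The expected number of zeros in $B_R$ is about $N$, and about a fraction $\delta$ of them is observed.

\subsection{Existing literature on rigidity and tolerance}
Our starting point is the main theorem of \cite{GK}. Its case $\a=1$ is due to \cite{GP}.

\begin{result}[\cite{GK}]\label{res:GK}
For every bounded domain $D$ and every integer $0\le k\le1/\a$, the moment $p_k$ is rigid.
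\end{result}

Gangopadhyay, Ghosh and Tan \cite{GGT} proved that the zeros are tolerant subject to these moments, so the range of $k$ cannot be enlarged. They also compared the conditional density, given all the outside zeros, with a squared Vandermonde determinant. For $\a=1$ this was done in \cite{GP,Gh}. Kiro and Nishry \cite{KN} proved rigidity for Gaussian entire functions with admissible kernels and found fully rigid examples. For stationary processes, Lachi\`eze-Rey \cite{LR1} gives spectral criteria for rigidity by linear statistics, and the notes \cite{LR2} point out that such statistics give estimators based on finite data. We know of no earlier sharp bound on the error of an arbitrary predictor for these zero sets, even when $\a=1$.

\section{Our results}\label{sec:results}

\subsection{The moments}
For $k\ge1$ define
\begin{equation}\label{eq:I}
I_k=\int_{N_0}^Nx^{-k\a}\,dx-\frac{(N-N_0)^2}{\int_{N_0}^Nx^{k\a}\,dx},
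\qquad \sigma_k^2=\frac{k^2}{I_k}.
\end{equation}

\begin{theorem}\label{thm:moments}
Fix an integer $d\ge1$. Assume either (F) with $d\le1/\a$, or (G) with $N\delta^3\to\infty$. Then
\[
\MSE_d(D,R)\sim\P\{p_0\ge d\}\,\sigma_d^2 .
\]
Moreover, there are $\cO$-measurable $T_1,\dots,T_d$ such that, on the event $\{p_0\ge d\}$, the conditional law of $((p_k-T_k)/\sigma_k)_{k\le d}$ given $\cO$ converges weakly, in probability, to the standard complex Gaussian law on $\C^d$.
\end{theorem}

In (F) the factor $\P\{p_0\ge d\}$ is positive, because the $d$-point intensity of $\ze$ is positive off the diagonals. In (G) it tends to $1$.

\begin{corollary}\label{cor}
For every bounded Borel set $D$ of positive area, as $R\to\infty$,
\[
\MSE_k(D,R)\sim\P\{p_0\ge k\}\cdot
\begin{cases}
\dfrac{1-k\a}{\a^2}\,R^{2k-2/\a},&1\le k<1/\a,\\[8pt]
\dfrac{k}{2\log R},&k=1/\a.
\end{cases}
\]
For the remaining moments $k>1/\a$, as $r\to\infty$,
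\[
\MSE_k(B_r,\infty)\sim k^2(k\a-1)\,r^{2k-2/\a}.
\]
\end{corollary}

The first assertion follows by evaluating \eqref{eq:I}. For the second, note that $\MSE_k(B_r,R)\to\MSE_k(B_r,\infty)$ as $R\to\infty$ by martingale convergence, and apply the theorem with $R=R(r)$ growing fast enough.

\begin{remark}
The optimal predictors that we construct are nonlinear. For comparison, let $\a=1$ and keep $r/R$ fixed. For a smooth compactly supported $\phi$, the variance of $\sum_{z\in\ze}\phi(z/R)$ is asymptotic to $\zeta(3)\|\Delta\phi\|_2^2/(16\pi R^2)$, by \cite{ST}. The minimisation following \eqref{eq:constraints} shows that the best error obtainable from such rescaled linear statistics is $\zeta(3)\sigma_k^2$. They miss the optimum by the factor $\zeta(3)$.
\end{remark}

\subsection{The number of points}
For $0\le a<1$, let $\tau(y)=(y/y_a)^\a$, where $y_a$ is chosen so that $\int_a^1\log\tau(y)\,dy=0$. In particular $y_0=1/e$. Define
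\begin{equation}\label{eq:c}
c_\a(a)=\max_{0\le\theta\le1}\int_a^1\log\bigl(1-\theta+\theta\tau(y)\bigr)\,dy>0 .
\end{equation}

\begin{theorem}\label{thm:number}
\begin{enumerate}
\item[(a)] In either regime, if $N_0/N\to a\in[0,1)$, then
\[
\err(D,R)=\exp\bigl(-(c_\a(a)+o(1))R^{2/\a}\bigr).
\]
In particular, every fixed hole of positive area has the exponent $c_\a(0)$.
\item[(b)] In (G), $\err(B_r,R)\to0$ if and only if $N\delta^3\to\infty$. If $N\delta^3\to0$, then $\err(B_r,R)\to1$.
\end{enumerate}
\end{theorem}

For $\a=1$ we have $c_1(0)\approx0.107$, and the condition in (b) reads $(R-r)/r^{1/3}\to\infty$. By (b), Theorem~\ref{thm:moments} covers exactly those growing holes whose number of zeros can be recovered. Letting $R\to\infty$ in the two theorems gives Result~\ref{res:GK}. We do not determine the limit of $\err$ when $N\delta^3$ has a finite positive limit, nor its exact rate of decay when $\delta\to0$.

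\subsection{The method}
The observed zeros do not change when $f$ is multiplied by a holomorphic function without zeros in the window. Multiplication by $\exp(bz^{-k}+cz^k)$ shifts $p_k$, and multiplication by $cz$ shifts $p_0$. We show that the error is governed by the least cost of these operations under the Gaussian measure. In statistical terms, $I_k/k^2$ is an efficient Fisher information, and $c_\a(a)$ is a Chernoff information \cite{Ch}.

The one-step correction and the change of measure are standard devices of asymptotic statistics \cite{vdV}. The chaos expansion of $\log|f|$ is from \cite{ST}. Moving the inside zeros of a truncated series, and the resulting sums of $\xi_n\bar\xi_{n+k}$, appear in the tolerance proofs of \cite{GP,GGT}. To localise the multiplications to a finite window, we use a total variation estimate for zero sets, Lemma~\ref{lem:stab}.

\section{Preliminaries}\label{sec:prelim}
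Constants may depend on $\a$, $d$ and other fixed parameters, and in (F) on $D$. Let $\cH$ be the Hilbert space with orthonormal basis $(e_n)$. We call the coefficient $G_n$ of $e_n$ in $G$ its $n$-th mode. We always write
\[
x=|z|^{2/\a},\qquad d\mu=dx\,\frac{d\arg z}{2\pi},\qquad
\kappa(z)^2=\sum_n|e_n(z)|^2,\qquad \pi_x(n)=\frac{|e_n(z)|^2}{\kappa(z)^2}.
\]
Put $X=|f|^2/\kappa^2$ and $Y=\log X-\E\log X$. Each $X(z)$ is a standard exponential variable. Let $P$ be the monic polynomial whose roots are the observed zeros.

\subsection{Variance estimates}
\begin{lemma}\label{lem:kernel}
We have $\kappa^2\asymp(1+x)^{(1-\a)/2}e^{\a x}$ and
\begin{equation}\label{eq:pi}
\pi_x(n)\le\frac C{\sqrt{1+x}}\exp\Bigl(-\frac{c(n-x)^2}{1+n+x}\Bigr).
\end{equation}
For fixed $k\ge0$, $\int_0^\infty\sqrt{\pi_x(n)\pi_x(n+k)}\,dx\to1$ as $n\to\infty$.
\end{lemma}
\begin{proof}
The number $e^{-\a x}|e_n(z)|^2$ is the $\a$-th power of the Poisson weight $e^{-x}x^n/n!$. By Stirling's formula, this weight obeys a bound of the form \eqref{eq:pi}. It is asymptotic to $(2\pi x)^{-1/2}e^{-(n-x)^2/2x}$ when $x\to\infty$ and $n-x=O(\sqrt x)$. Summation gives the first two claims. It also gives $\pi_x(n)\sim(\a/2\pi x)^{1/2}e^{-\a(n-x)^2/2x}$ in the same range. The last claim follows from this and \eqref{eq:pi}.
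\end{proof}

\begin{lemma}\label{lem:var}
Let $\Psi$ be bounded and compactly supported, and let $\E|\varphi(X(0))|^2<\infty$. Then
\[
\Var\int\Psi\,\varphi(X)\,d\mu\le C\,\Var\bigl(\varphi(X(0))\bigr)\,\|\Psi\|^2_{L^2(\mu)}.
\]
The variables $|\int\Psi Y\,d\mu|^2$ with $\|\Psi\|_{L^2(\mu)}\le1$ are uniformly integrable.
\end{lemma}
\begin{proof}
Let $\varrho(z,w)$ be the correlation of $f(z)$ and $f(w)$. For the Laguerre polynomials $\mathsf L_j$ one has $\E[\mathsf L_i(X(z))\mathsf L_j(X(w))]=1_{i=j}|\varrho(z,w)|^{2j}$. Hence the covariance kernel of $\varphi(X)$ is bounded by $\Var(\varphi(X(0)))|\varrho|^2$. By Parseval's identity and Lemma~\ref{lem:kernel},
\[
\int|\varrho(z,w)|^2d\mu(w)=\sum_n\pi_x(n)\int_0^\infty\pi_y(n)\,dy\le C.
\]
Schur's test gives the variance bound.

For uniform integrability, truncate the Laguerre expansion of $Y$. The remainder contributes uniformly little in $L^2$, by the variance bound. The truncated part lies in a Wiener chaos of bounded order, so its fourth moment is bounded by hypercontractivity \cite{Ja}.
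\end{proof}

Suppose that the potential $\phi(z)=\int\log|z-w|^2\,\Psi(w)\,d\mu(w)$ equals $z^k$ on $D$ and vanishes outside $B_R$. Green's formula gives $\sum_{z\in\ze}\phi(z)=\int\Psi\log|f|^2d\mu$. As in \cite{GP,GK}, it follows that
\begin{equation}\label{eq:lin}
p_k-T^{\rm lin}=\int\Psi Y\,d\mu\qquad\text{for an $\cO$-measurable }T^{\rm lin}.
\end{equation}
For $k=0$ take $\Psi=\psi(x)$ supported on $[N(1-\delta/2),N]$. The requirements are $\int\psi\,dx=0$ and $\a\int\psi\log x\,dx=1$. A multiple of $\log x$ minus its mean satisfies them, with $\|\psi\|_2^2\asymp(N\delta^3)^{-1}$. Rounding $T^{\rm lin}$ to an integer gives, in both regimes,
\begin{equation}\label{eq:errlin}
\err(D,R)\le\frac C{N\delta^3}.
\end{equation}

\subsection{Negligible perturbations}
In (F) let $A=B_R$ and $\nu=N$. In (G) let $A=B_R\setminus B_r$ and $\nu=N_0$. In both regimes $\nu\to\infty$, and we put
\[
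L=\lfloor N_0-N_0^{3/5}\rfloor,\qquad M=\lceil N+N^{3/5}\rceil,\qquad A^+=\{N_0-1\le x\le N+1\},
\]
\[
\br z=x+\nu,\qquad \|G\|_s^2=\sum_n(n+\nu)^{2s}|G_n|^2 .
\]
Let $\cH_M\subset\cH$ consist of the polynomials of degree at most $M$. Cauchy--Schwarz and \eqref{eq:pi} give, for every real $s$,
\begin{align}
|G(z)|&\le C_s\br z^{-s}\kappa(z)\|G\|_s,\label{eq:point}\\
|G(z)|&\le C_s\br z^{-s}\kappa(z)\|G\|_{-1}\quad\text{if $G_n=0$ whenever }|n-x|\le\tfrac1{10}\br z^{3/5}.\label{eq:far}
\end{align}
For $z\in A^+$, every $n$ with $|n-x|\le\frac12\br z^{3/5}$ satisfies $n\le M$, and in (G) also $n>L$.

For $G$ holomorphic on $A^+$, let $\sZ(G)$ be the pair consisting of its zeros in $A$ and its winding number along $|z|=R$. (Give $\sZ(G)$ a dummy value if $G$ vanishes somewhere on that circle.) In both regimes, $\sZ(f)$ determines $p_0$ and the observed zeros.

\begin{definition}
An affine map $\cR$ from $\cH_M$ to holomorphic functions on $A^+$ is \emph{negligible} if for every $s$
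\[
|\cR G(z)|\le C_s\br z^{-s}\kappa(z)(1+\|G\|_{-1}),\qquad z\in A^+,
\]
with $C_s$ independent of $r$ and $R$.
\end{definition}

\begin{lemma}[Stability]\label{lem:stab}
Let $F$ be a centred complex Gaussian vector in $\cH_M$ whose covariance satisfies $cI\le\Sigma\le CI$. Let $\cR$ be negligible. In either regime, with no condition on $\delta$, the total variation distance between the laws of $\sZ(F)$ and $\sZ(F+\cR F)$ tends to $0$. The convergence is uniform for given constants $c,C,C_s$.
\end{lemma}

The proof is in Section~\ref{sec:appendix}. By conditioning, the lemma extends to a random $\cR$ that is independent of $F$ and satisfies the bounds with probability tending to $1$. By \eqref{eq:far}, the tail $\sum_{n>M}\xi_ne_n$ is such a perturbation.

\section{Prediction of the moments: Proof of Theorem~\ref{thm:moments}}\label{sec:moments}
In this section the hypotheses of Theorem~\ref{thm:moments} hold, $1\le k\le d$, and $q=k\a/2$. In (G) they imply $N_0\delta^3\to\infty$.

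Let $u_k(x)=x^{-q}-\beta_kx^q$ be the component of $x^{-q}$ orthogonal to $x^q$ in $L^2[N_0,N]$. Its squared norm is $I_k$. Put $\hat u_k=u_k/\sqrt{I_k}$ and $J_k=\int_{N_0}^Nx^{-2q}dx$. For $\max(L,1)\le x\le M$ we have
\begin{equation}\label{eq:u}
J_k\ge c\,\delta x^{1-2q},\qquad I_k\asymp\delta^2J_k,\qquad
|\hat u_k(x)|+\delta x|\hat u_k'(x)|\le\frac{Cx^{-q}}{\sqrt{J_k}}.
\end{equation}
The first bound holds because $\log(N/N_0)\ge\delta$. For the others, note that $\beta_k^{-1}$ is the mean of $x^{2q}$ over $[N_0,N]$. So $x^qu_k(x)=1-(x/x_k)^{2q}$ for some $x_k\in[N_0,N]$ with $x_k\asymp N$. This function is $O(\delta)$, and its modulus is at least $c_\eta\delta$ when $|x-x_k|>\eta\delta N$. For small $\eta$, the excluded interval contributes at most half of $J_k$, by the first bound. Together with $|u_k'|\le Cx^{-q-1}$, this proves \eqref{eq:u}.

In (F) we have $J_k\to\infty$. Hence in both regimes $\max|\hat u_k|\to0$ on $[N_0,N]$, and sums of $\hat u_k^2$ over subintervals differ from the integrals by $o(1)$. Define
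\[
S_k=-\sum_{N_0\le n\le N}\hat u_k(n)\,\xi_n\bar\xi_{n+k},\qquad
\Lambda_t=\exp\Bigl(2\operatorname{Re}\sum_{k\le d}\bar t_kS_k-|t|^2\Bigr),\quad t\in\C^d.
\]
We show that the observer can compute $p_k$ up to the error $\sigma_kS_k$, and learns nothing about $S_k$.

\begin{proposition}\label{prop:upper}
There are $\cO$-measurable $T_k^{\rm lin}$ and $T_k$ such that $|p_k-T_k^{\rm lin}|^2/\sigma_k^2$ is uniformly integrable and $(p_k-T_k)/\sigma_k-S_k\to0$ in probability.
\end{proposition}

\begin{proposition}\label{prop:lower}
For every $t\in\C^d$, we have $\bigl(\E[\Lambda_t\mid\cO]-1\bigr)1_{\{p_0\ge d\}}\to0$ in $L^1$.
\end{proposition}

\subsection{A nonlinear predictor}
\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix a small $\eps>0$. Let $N_2=Ne^{-\eps\delta}$. Let $N_1=N_0e^{\eps\delta}$ in (G), and $N_1=\log N$ in (F). By \eqref{eq:u}, the set $E=[N_0,N]\setminus[N_1,N_2]$ satisfies
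\begin{equation}\label{eq:E}
\int_E\hat u_k^2\,dx\le C\eps+o(1).
\end{equation}

\emph{Step 1: the linear predictor.}
Let $\Psi=\psi(x)e^{ik\arg z}$, with $\psi$ supported on $[N_1,N_2]$. The Fourier expansion of $\log|z-w|^2$ shows that \eqref{eq:lin} applies provided
\begin{equation}\label{eq:constraints}
\int\psi\,x^{-q}dx=-k,\qquad\int\psi\,x^qdx=0.
\end{equation}
On $[N_0,N]$, the solution of least $L^2$ norm is $-\sigma_k\hat u_k$. Let $\psi$ be the solution of least norm on $[N_1,N_2]$. Then $\|\psi\|_2^2=k^2/I'$, where
\[
I'=\int_{N_1}^{N_2}u_k^2-\frac{(\int_Eu_kx^q)^2}{\int_{N_1}^{N_2}x^{2q}}\ge I_k-C\int_Eu_k^2 .
\]
By Pythagoras and \eqref{eq:E},
\begin{equation}\label{eq:psi}
\|\psi/\sigma_k+\hat u_k\|^2_{L^2[N_0,N]}\le C\eps+o(1).
\end{equation}
Lemma~\ref{lem:var} now gives the claim about $T_k^{\rm lin}$, for any one fixed $\eps$.

\emph{Step 2: the correction.}
We work on the cylinder with coordinate $\zeta=\log z$ and area measure $d\zeta$. There $d\mu=\frac x{\pi\a}d\zeta$. Let $\chi$ be the uniform probability density on the disc of radius $\eta=\a\eps\delta/8$, and put $v=\chi*\chi*Y$.

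The function $\log|f/P|^2$ is harmonic within distance $2\eta$ of the support of $\Psi$. By the mean value property it cancels from $Y-v$. Thus $Y-v$ is $\cO$-measurable on that support.

Integration by parts gives $\E\,\Theta'(Y)=\E[\Theta(Y)(X-1)]$ for $\Theta\in C_c^\infty(\mathbb R)$. Since $\E[X(X-1)]=1$, we can choose $\Theta$ with $\E\,\Theta'(Y)=1$ and $\E|\Theta(Y)-X|^2\le\eps$. Define
\[
T=T^{\rm lin}+\int\Psi\,\bigl[(Y-v)-\Theta(Y-v)\bigr]d\mu .
\]
Let $W=1-\Theta'(Y)$, a centred field. By \eqref{eq:lin} and Taylor's formula,
\begin{equation}\label{eq:taylor}
p_k-T=\int\Psi\,\bigl[X+(\Theta(Y)-X)+vW+O_\eps(v^2)\bigr]d\mu .
\end{equation}
As $\int\Psi\,d\mu=0$, Lemma~\ref{lem:var} bounds the second term by $C\sqrt\eps\,\sigma_k$ in $L^2$. The same lemma gives
\[
\E|\chi*Y|^2+\E v^2\le\frac C{\eta^2x},\qquad
\int\E\bigl|\chi*(x\Psi W)\bigr|^2d\zeta\le\frac{C\sigma_k^2}{\eta^2}.
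\]
The third term in \eqref{eq:taylor} equals $\frac1{\pi\a}\int(\chi*Y)\,\bigl(\chi*(x\Psi W)\bigr)d\zeta$. The integral of $x^{-1}d\zeta$ over the $\eta$-neighbourhood of the support of $\Psi$ is at most $C\delta/N_1$. By Cauchy--Schwarz, the third and fourth terms therefore have $L^1$ norm at most
\[
C_\eps\,\sigma_k\,\eta^{-2}(\delta/N_1)^{1/2}\le C_\eps'\,\sigma_k\,(N_1\delta^3)^{-1/2}=o(\sigma_k).
\]

\emph{Step 3: the main term.}
Angular integration gives
\[
\int\Psi X\,d\mu=\sum_n(\mathcal M\psi)(n)\,\xi_n\bar\xi_{n+k},\qquad
(\mathcal M\psi)(n)=\int\psi(x)\sqrt{\pi_x(n)\pi_x(n+k)}\,dx .
\]
The products $\xi_n\bar\xi_{n+k}$ are orthonormal. By Lemma~\ref{lem:kernel} and Schur's test, $\mathcal M:L^2\to\ell^2$ is bounded, with norm at most $1+o(1)$ on functions supported in $[N_1,\infty)$. So $\hat u=\hat u_k1_{[N_0,N]}$ satisfies $\|\mathcal M\hat u\|\le1+C\sqrt\eps+o(1)$.

For $n\in[N_1,N_2]$ we have $n^{3/5}=o(\delta n)$. The kernel of $\mathcal M$ has mass $1+o(1)$ on $|x-n|\le n^{3/5}$, and its remaining mass decays faster than any power of $n$. Hence \eqref{eq:u} gives $(\mathcal M\hat u)(n)=\hat u(n)+o(n^{-q}J_k^{-1/2})$, uniformly for these $n$. They carry all but $C\eps+o(1)$ of $\sum\hat u(n)^2=1+o(1)$. With the bound on $\|\mathcal M\hat u\|$, this yields $\|\mathcal M\hat u-\hat u\|^2_{\ell^2}\le C\sqrt\eps+o(1)$.

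Combining this with \eqref{eq:psi} and Step 2, we get $\E|(p_k-T)/\sigma_k-S_k|\le C\eps^{1/4}+o(1)$. We obtain $T_k$ by letting $\eps\to0$ slowly enough.
\end{proof}

\subsection{The remaining error is invisible}
\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Write $f=F+g$ with $F=\sum_{n\le M}\xi_ne_n$. Then $\log\Lambda_t=\br{KF,F}-|t|^2$, where $K$ is Hermitian, has trace zero, and satisfies $\|K\|\to0$ and $\|K\|_\HS^2\to2|t|^2$. From $\E e^{j\br{KF,F}}=\det(I-jK)^{-1}$ we get
\begin{equation}\label{eq:Lambda}
\E\Lambda_t\to1,\qquad\E\Lambda_t^2=O(1).
\end{equation}
We shall use the following fact. If an operator $\mathcal C$ on $\cH_M$ satisfies $\det\mathcal C=1$ and $\|I-\mathcal C^*\mathcal C-K\|_\HS\to0$, then
\begin{equation}\label{eq:LAN}
\|F\|^2-\|\mathcal CF\|^2=\log\Lambda_t+o_\P(1).
\end{equation}
Indeed, let $K'=I-\mathcal C^*\mathcal C$. Expanding $\log\det(I-K')=0$ gives $\operatorname{tr}K'\to-|t|^2$, while the variance of $\br{(K'-K)F,F}$ tends to $0$.

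Put $h=h_++h_-$, where
\[
h_+(z)=\sum_{k\le d}\frac{\beta_k\bar t_k}{\sqrt{I_k}}z^k,\qquad
h_-(z)=-\sum_{k\le d}\frac{t_k}{\sqrt{I_k}}z^{-k}.
\]
Let $V_\pm$ be multiplication by $h_\pm$, preceded and followed by restriction to the modes $L\le n\le M$. Let $V=V_++V_-$. We have $z^{-k}e_{n+k}=\rho_{k,n}e_n$, where $\rho_{k,n}=n^{-q}(1+O(1/n))$ for $n\ge1$. Thus
\[
2\operatorname{Re}\br{VF,F}=-2\operatorname{Re}\sum_{k\le d}\frac{\bar t_k}{\sqrt{I_k}}\sum_{n=L}^{M-k}\Bigl(\rho_{k,n}-\frac{\beta_k}{\rho_{k,n}}\Bigr)\xi_n\bar\xi_{n+k}.
\]
It follows from \eqref{eq:u} that
\begin{equation}\label{eq:V}
\|V_\pm\|\to0,\qquad\|V+V^*-K\|_\HS\to0 .
\end{equation}
In detail, in (G) the entries of $V_\pm$ are $O((N_0\delta^3)^{-1/2})$. The factors $1+O(1/n)$ contribute $O((N_0\delta)^{-2})$ to the squared Hilbert--Schmidt norm, and the indices outside $[N_0,N]$ contribute $O(N_0^{-2/5}/\delta)$. In (F) the three corresponding bounds are $O(J_d^{-1/2})$, $O(J_d^{-1})$ and $O(J_d^{-1}+N^{-2/5})$. Since $V_\pm$ are banded, their operator norms for $\|\cdot\|_{-1}$ also tend to $0$.

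\emph{The growing hole.}
We have $\det e^{-V}=1$ and
\[
I-e^{-V^*}e^{-V}=\int_0^1e^{-yV^*}(V+V^*)e^{-yV}dy .
\]
So \eqref{eq:LAN} applies to $\mathcal C=e^{-V}$. With \eqref{eq:Lambda}, it shows that the density of the law of $e^VF+g$ with respect to that of $f$ differs from $\Lambda_t$ by $o(1)$ in $L^1$. It therefore suffices to show that $\sZ(e^VF+g)$ and $\sZ(f)$ are close in total variation.

Multiplication by $e^{-h}$ does not change $\sZ$, and $\sup_{A^+}|h|\to0$ by \eqref{eq:u}. By Lemma~\ref{lem:stab}, we only need to check that $G\mapsto e^VG-e^hG$ is negligible.

Fix $z\in A^+$ and expand both exponentials. By \eqref{eq:point}, the terms of order $i>\br z^{3/5}/(10d)$ are negligible, thanks to the factor $1/i!$. For the other terms write $G=G^{\rm near}+G^{\rm far}$, where $G^{\rm near}$ has the modes with $|n-x|\le\frac14\br z^{3/5}$. Each application of $V$ moves modes by at most $d$. Hence $V^iG^{\rm near}=h^iG^{\rm near}$ exactly, while \eqref{eq:far} applies to $G^{\rm far}$ and $V^iG^{\rm far}$. This proves the proposition in (G).

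\emph{The fixed hole.}
Now $L=0$, and $V_-=-\sum_kt_kI_k^{-1/2}\Gamma^k$, where $\Gamma G=(G-G(0))/z$. Here $\|V_\pm\|_\HS=O(1)$. So by \eqref{eq:V}, formula \eqref{eq:LAN} applies to $\mathcal C=(I-V_+)(I-V_-)$. We realise the factor $I-V_-$ by moving the zeros in $D$.

Fix $m\ge d$. If $F$ has exactly $m$ zeros in $D$, write $F=QU$, where $Q$ is monic with these zeros $w_1,\dots,w_m$. Let $\tilde Q$ be the monic polynomial of degree $m$ whose $k$-th power sum is that of $Q$ minus $\sigma_kt_k$ for $k\le d$, and is that of $Q$ for $d<k\le m$. Let $\mathcal D$ be the set of such $F$ for which the roots $\tilde w_i$ of $\tilde Q$ lie in $D$. On $\mathcal D$ define $\Phi F=\tilde QU$. The map $\Phi$ is injective and preserves the zeros outside $D$. We need three more properties.

(i) $\P\{F\text{ has $m$ zeros in }D,\ F\notin\mathcal D\}\to0$. By Lemma~\ref{lem:stab} we may replace the zeros of $F$ in $D$ by those of $f$. On $\{p_0=m\}$, the vector $(p_1,\dots,p_m)$ has a fixed integrable density. We translate it by $o(1)$, so the claim follows from continuity of translations in $L^1$.

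(ii) The Jacobian of $\Phi$ is $1+o_\P(1)$ on $\mathcal D$. By Newton's identities, $Q\mapsto\tilde Q$ preserves volume. The real Jacobian of $(Q,U)\mapsto QU$ is a constant times the squared modulus of the resultant $\prod U(w_i)$. Hence that of $\Phi$ is $\prod|U(\tilde w_i)/U(w_i)|^2$. This tends to $1$, because $F\to f$ locally uniformly, the zeros of $f$ are almost surely simple, and $\tilde w_i-w_i\to0$ after relabelling.

(iii) On $\mathcal D$ we have $\|F\|^2-\|(I-V_+)\Phi F\|^2=\log\Lambda_t+o_\P(1)$. To see this, expand $\tilde Q/Q=1+\sum_{j\ge1}b_jz^{-j}$ at infinity. Taking polynomial parts gives $\Phi F=F+\sum b_j\Gamma^jF$. We have $\sigma_1\ll\dots\ll\sigma_d\to0$ and
\[
\log(\tilde Q/Q)=\sum_{k\le d}t_kI_k^{-1/2}z^{-k}+O(z^{-m-1}).
\]
So $b_j=t_jI_j^{-1/2}+o(\sigma_j)$ for $j\le d$. The coefficients of $\tilde Q-Q$ are $O(\sigma_d)$, so $|b_j|\le C^j\sigma_d$ for all $j$. On $\cH_M$,
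\[
\|\Gamma^j\|_\HS\asymp\sigma_j^{-1}\ \ (j\le d),\qquad
\|\Gamma^{d+1}\|_\HS=o(\sigma_d^{-1}),\qquad\|\Gamma^i\|\le(i!)^{-\a/2}.
\]
Therefore $\Phi F=(I-V_-)F+\sum_jb_j'\Gamma^jF$, where $|b_j'|\le\eps_j$ for deterministic $\eps_j$ with $\sum\eps_j\|\Gamma^j\|_\HS\to0$. Both $\|\Gamma^jF\|$ and $\br{\Gamma^jF,F}$ have $L^2$ norm $\|\Gamma^j\|_\HS$. Also $\|(I-V_+)^*\mathcal C-I\|_\HS=O(1)$. Expanding the square now gives $\|(I-V_+)\Phi F\|^2=\|\mathcal CF\|^2+o_\P(1)$, which proves (iii).

Let $\varphi$ be any $[0,1]$-valued measurable function of the zeros in $B_R\setminus D$. Let $\varphi_m$ be its product with the indicator of having $m$ zeros in $D$. All errors below are uniform in $\varphi$. By (i)--(iii), \eqref{eq:Lambda} and a change of variables,
\begin{align*}
\E[\Lambda_t\varphi_m(F)]
&\le\E\Bigl[1_{\mathcal D}\,\varphi_m(\Phi F)\,\mathrm{Jac}\,\Phi(F)\,e^{\|F\|^2-\|(I-V_+)\Phi F\|^2}\Bigr]+o(1)\\
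&\le\E\,\varphi_m\bigl((I-V_+)^{-1}F\bigr)+o(1).
\end{align*}
If $G=(I-V_+)^{-1}F$, then $(1-h_+)G-F$ is linear in $F$ and has only modes above $M$. It is negligible by \eqref{eq:far}. As $1-h_+$ has no zeros in $\overline{B_R}$, Lemma~\ref{lem:stab} shows that the right side is $\E\varphi_m(f)+o(1)$.

Under the probability measure proportional to $\Lambda_t\,d\P$, the vector $F$ is Gaussian with covariance $(I-K)^{-1}$, and is independent of $g$. So the lemma also applies to the left side, and
\begin{equation}\label{eq:oneside}
\E[\Lambda_t\varphi_m(f)]\le\E\varphi_m(f)+o(1).
\end{equation}

Deleting finitely many fixed terms from the sums $S_k$ changes them by $o_\P(1)$. Approximating the fixed event $\{p_0=m\}$ by events depending on finitely many $\xi_n$, we get $\E[\Lambda_t1_{\{p_0=m\}}]\to\P\{p_0=m\}$. Thus \eqref{eq:oneside}, applied to $\varphi$ and $1-\varphi$, holds with equality. By \eqref{eq:errlin}, the event $\{p_0=m\}$ differs from an event in $\cO$ by probability $o(1)$. Hence $(\E[\Lambda_t\mid\cO]-1)1_{\{p_0=m\}}\to0$ in $L^1$. We may sum over $m\ge d$, by \eqref{eq:Lambda}.
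\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:moments}]
By Proposition~\ref{prop:lower}, every subsequence has a further subsequence along which, almost surely, $(\E[\Lambda_t\mid\cO]-1)1_{\{p_0\ge d\}}\to0$ for all rational $t$. This is convergence of the conditional moment generating function of $(S_k)_{k\le d}$ to the standard Gaussian one. With Proposition~\ref{prop:upper}, it proves the conditional limit theorem.

Let $f^*$ be a conditionally independent copy of $f$ given $\cO$, with moments $p_k^*$. Then $\MSE_d=\frac12\E|p_d-p_d^*|^2$. The variables $|p_d-p_d^*|^2/\sigma_d^2$ are uniformly integrable by Proposition~\ref{prop:upper}, and $\P\{p_0\ne p_0^*\}\to0$ by \eqref{eq:errlin}. By the limit theorem, the event $\{p_0\ge d\}$ contributes $\P\{p_0\ge d\}+o(1)$ to $\MSE_d/\sigma_d^2$.

In (G) the complementary event has vanishing probability. In (F), on $\{p_0=p_0^*=m\}$ with $m<d$, the moment $p_d$ is a polynomial in the bounded variables $p_1,\dots,p_m$. There $|p_d-p_d^*|\le C\sum_{j\le m}|p_j-p_j^*|=o_\P(\sigma_d)$. By uniform integrability this event contributes $o(1)$.
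\end{proof}

\section{Prediction of the number: Proof of Theorem~\ref{thm:number}}\label{sec:number}
The concave function of $\theta$ in \eqref{eq:c} vanishes at both endpoints and is positive in between. Its maximiser $\theta$ thus lies in $(0,1)$. The vanishing of the derivative there gives
\begin{equation}\label{eq:stationary}
\int_a^1\frac{dy}{1-\theta+\theta\tau(y)}=\int_a^1\frac{\tau(y)\,dy}{1-\theta+\theta\tau(y)}=1-a .
\end{equation}

\subsection{The upper bound in (a)}
We use a form of the Berezin--Lieb inequality \cite{Be,Li}.

\begin{lemma}\label{lem:BL}
Let $\mu'$ be a finite measure with $\int|G|^2\kappa^{-2}d\mu'\le\|G\|^2$ for all $G\in\cH$. If $\omega$ is real and bounded and $\inf\omega>-1$, then
\[
\P\Bigl\{\int\omega X\,d\mu'\le0\Bigr\}\le\exp\Bigl(-\int\log(1+\omega)\,d\mu'\Bigr).
\]
\end{lemma}
\begin{proof}
The form $\int\omega|G|^2\kappa^{-2}d\mu'$ is of trace class. Let $(G_i)$ be an orthonormal eigenbasis, with eigenvalues $\omega_i$. The probability is at most $\E\exp(-\int\omega X\,d\mu')=\prod(1+\omega_i)^{-1}$. Jensen's inequality for the sub-probability measure $|G_i|^2\kappa^{-2}d\mu'$ gives
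\[
\log(1+\omega_i)\ge\int\log(1+\omega)\,|G_i|^2\kappa^{-2}d\mu' .
\]
Sum over $i$, using $\sum|G_i|^2=\kappa^2$.
\end{proof}

Fix a small $\eps>0$ and let $E_\eps=\{a+\eps\le x/N\le1-\eps\}$. Eventually $E_{\eps/3}$ surrounds $D$. Let $\ell(z)=\log|z|^2-\text{const}$, normalised by $\int_{E_\eps}\ell\,d\mu=0$. On $E_{\eps/3}$,
\begin{equation}\label{eq:H}
\log|f/P|^2=p_0\,\ell+\text{const}+H,
\end{equation}
where $H$ is harmonic and has mean zero on circles centred at the origin.

Since $\E e^{|\log X|/2}<\infty$, Jensen's inequality gives $\P\{\int|\log X|\,d\lambda>N^2\}\le Ce^{-N^2/2}$ for every probability measure $\lambda$. Apply this to the point mass at $0$ and to the uniform measures on $\{|z|=2R\}$ and $B_R$. Outside an event of probability $Ce^{-N^2/2}$, Jensen's formula shows that $f$ has $O(N^2)$ zeros in $B_R$. The average of $|\log|f/P||$ over $B_R$ is then $O(N^2\log N)$. The mean value property gives $|H|\le N^3$ on $E_{\eps/2}$.

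There is a deterministic set $\mathcal N$ of harmonic functions with zero circular means, with $\log|\mathcal N|=O(\log^2N)$, that approximates every such $H$ within $1/N$ on $E_\eps$. Indeed, it suffices to truncate the Laurent expansion of $H$ in $z/R$ at order $C_\eps\log N$ and round the coefficients.

Let $(\hat p,\hat H)$ minimise the observable quantity
\[
\int_{E_\eps}|P|^2\kappa^{-2}e^{j\ell+H'}d\mu
\]
over integers $0\le j\le N^3$ and $H'\in\mathcal N$. Off the exceptional event, compare it with $(p_0,H_0)$, where $H_0\in\mathcal N$ approximates $H$. By \eqref{eq:H}, the event $\hat p\ne p_0$ implies
\begin{equation}\label{eq:bad}
\int_{E_\eps}(e^{\gamma-2/N}-1)X\,d\mu\le0,\qquad\gamma=j\ell+\hat H-H_0,\quad j=\hat p-p_0\ne0 .
\end{equation}
There are $e^{o(N)}$ possible functions $\gamma$. Fix one, and suppose first that $j\ge1$.

By Lemma~\ref{lem:kernel} and rotation invariance, Lemma~\ref{lem:BL} applies with $\mu'=(1-o(1))\mu|_{E_\eps}$. Take $\omega=\theta(e^{\gamma-2/N}-1)$. The function $y\mapsto\log(1-\theta+\theta e^y)$ is convex and $1$-Lipschitz. Jensen's inequality on circles therefore gives
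\[
\int_{E_\eps}\log(1+\omega)\,d\mu+2\ge\int_{E_\eps}\log(1-\theta+\theta e^{j\ell})\,d\mu\ge\int_{E_\eps}\log(1-\theta+\theta e^{\ell})\,d\mu .
\]
The last step holds because the middle integral is convex in $j$ and has its minimum at $j=0$. For $j\le-1$, use $1-\theta$ in place of $\theta$. This gives the same final bound, since $\int_{E_\eps}\ell\,d\mu=0$.

The final integral divided by $N$ does not depend on $N$, and tends to $c_\a(a)$ as $\eps\to0$. A union bound in \eqref{eq:bad} yields $\limsup N^{-1}\log\err\le-c_\a(a)$.

\subsection{The lower bound in (a)}
We construct two random functions that look alike to the observer, although one has an extra zero in $D$. Shrinking the hole can only decrease $\err$. So (G) with $a=0$ follows from (F), and in (G) we may assume $N=O(N_0)$.

For $L\le n\le M$ put $\tau_n=c_*^2(n+1)^\a$, where $c_*>0$ is chosen so that $\prod\tau_n=1$. Then $c_*ze_n=\sqrt{\tau_n}\,e_{n+1}$. Let $\lambda_n=(1-\theta+\theta\tau_n)^{-1/2}$ for these $n$, and $\lambda_n=1$ for $n<L$. These numbers are bounded above and below. Define
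\[
G=\sum_{n\le M}\lambda_n\xi_ne_n,\qquad g=\sum_{n\ge M+2}\xi_ne_n,\qquad f^0=G+\xi_{M+1}e_{M+1}+g .
\]
With $w$ an independent uniform point of $D$, define
\[
f^1=\begin{cases}
\sum_{n<L}\xi_ne_n+\xi_{M+1}e_L+c_*z\sum_{n=L}^M\lambda_n\xi_ne_n+g&\text{in (G)},\\[3pt]
c_*(z-w)G+g-g(w)&\text{in (F)}.
\end{cases}
\]
By \eqref{eq:far}, $f^0$ is a negligible perturbation of $G$. So is $f^1/(c_*z)$ in (G), where $|c_*z|\asymp1$ on $A^+$. So is $f^1/(c_*(z-w))$ in (F), where we use the maximum principle near $w$. Lemma~\ref{lem:stab} gives
\begin{equation}\label{eq:confuse}
d_{\rm TV}\Bigl(\bigl(\text{observed zeros of }f^0,\ p_0(f^0)\bigr),\ \bigl(\text{observed zeros of }f^1,\ p_0(f^1)-1\bigr)\Bigr)\to0 .
\end{equation}
Hence, for any predictor, the error probabilities for $f^0$ and $f^1$ add up to at least $1-o(1)$. It remains to show that, outside events of vanishing probability, the laws of $f^0$ and $f^1$ are at most $e^{c_\a(a)N+o(N)}$ times the law of $f$.

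Riemann sums and \eqref{eq:stationary} give, with sums over $L\le n\le M$,
\[
\sum(\lambda_n^2-1)=o(N),\qquad\sum(\tau_n\lambda_n^2-1)=o(N),\qquad-\sum\log\lambda_n^2=c_\a(a)N+o(N).
\]
The logarithm of the density of $f^0$ with respect to $f$, evaluated at $f^0$, is
\[
\sum\bigl((\lambda_n^2-1)|\xi_n|^2-\log\lambda_n^2\bigr)=c_\a(a)N+o_\P(N).
\]
In (G) the same computation applies to $f^1$, with $\tau_n\lambda_n^2$ in place of $\lambda_n^2$.

In (F), condition on $g$ and consider the map $(w,G)\mapsto F^1=c_*(z-w)G-g(w)\in\cH_{M+1}$. Modulo multiples of $z-w$, its $w$-derivative is the constant $-c_*G(w)-g'(w)$. Since $\prod\tau_n=1$, its real Jacobian is $|c_*G(w)+g'(w)|^2$. With probability tending to $1$, the following all hold:
\begin{itemize}
\item this Jacobian is at least $N^{-\a-1}$;
\item $f^1$ has at most $M+1$ zeros in $D$, by Lemma~\ref{lem:stab}, so that $F^1$ has at most $M+1$ preimages;
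\item both $\sum_{n\le M}|\xi_n|^2$ and $\|F^1\|^2$ equal $N+o(N)$.
\end{itemize}
By the area formula, the law of $F^1$ restricted to this event has density at most
\[
C(M+1)N^{\a+1}e^{o(N)}\prod\lambda_n^{-2}=e^{c_\a(0)N+o(N)}
\]
with respect to the standard Gaussian law on $\cH_{M+1}$. This proves (a).

\subsection{The threshold in (b)}
If $N\delta^3\to\infty$, then $\err\to0$ by \eqref{eq:errlin}. Otherwise, pass to a subsequence on which $N\delta^3$ is bounded, so that $\delta\to0$. Repeat the construction for (G) with $\theta=0$. Then $f^0=f$, and \eqref{eq:confuse} still holds. Now $\max|\tau_n-1|\to0$, and
\[
\sum(\tau_n-1)^2\le\frac{C(M-L)^3}{N^2}\le C(N\delta^3+N^{-1/5}).
\]
The density of $f^1$ with respect to $f$ has second moment $\prod(1-(\tau_n-1)^2)^{-1}$, which is bounded. By \eqref{eq:confuse} and Cauchy--Schwarz, $\err+C\sqrt{\err}\ge1-o(1)$. So $\err$ does not tend to $0$.

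If $N\delta^3\to0$, the laws of $f^1$ and $f$ are close in total variation. Then \eqref{eq:confuse} gives $\P\{p_0-\hat p=j\}=\P\{p_0-\hat p=j+1\}+o(1)$, uniformly over predictors $\hat p$ and integers $j$. These probabilities have sum at most $1$, so $\P\{\hat p=p_0\}\to0$. \qed

\section{Appendix: Stability of zero sets in total variation}\label{sec:appendix}
Here we prove Lemma~\ref{lem:stab}. The main point is that interpolation at the zeros of $F$ costs only polynomial factors, since $F$ itself supplies the interpolating polynomials. We first estimate division by a linear factor.

\begin{lemma}\label{lem:divide}
Let $s\ge-1$ and $G=(z-w)G^*\in\cH_M$. Then $\|G^*\|_{s+\a/2}\le C_s\br w^{C_s}\|G\|_s$.
\end{lemma}
\begin{proof}
The modes satisfy $G_n=n^{\a/2}G^*_{n-1}-wG_n^*$. Let $n_1=\lceil4^{1/\a}\br w\rceil$. For $n\ge n_1$ we have $n\asymp n+\nu$ and
\[
|G_n^*|\le(n+1)^{-\a/2}|G_{n+1}|+\tfrac12|G^*_{n+1}|.
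\]
Take weighted norms over $n\ge n_1$ and absorb the last term. This part of $G^*$ then has norm at most $C\|G\|_s$.

Let $n<n_1$. If $(n+1)^{\a/2}\ge|w|$, iterate $|G_n^*|\le|G_{n+1}|+|G_{n+1}^*|$ up to $n_1$. Otherwise $|w|>1$, and we iterate $|G_n^*|\le|G_n|+|G^*_{n-1}|$ down to $G^*_{-1}=0$. In both cases $|G_n^*|\le|G^*_{n_1}|+\sum_{j\le n_1}|G_j|$, which suffices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
For $z\in A$, the disc of radius $c/\br z$ about $z$ lies in $A^+$, and $\kappa$ varies by a bounded factor on it. By Cauchy's estimate,
\begin{equation}\label{eq:cauchy}
|G|\le\br z^{-s}\kappa\ \text{ on }A^+\quad\Longrightarrow\quad|G'|\le C_s\br z^{1-s}\kappa\ \text{ on }A .
\end{equation}

\emph{Step 1: good polynomials.}
Let $b=\a+3$. Call $F\in\cH_M$, with zeros $z_1,\dots,z_n$ in $A$, \emph{good} if
\begin{enumerate}
\item[(1)] $\|F\|_{-1}\le1$ and $\|\Sigma^{-1}F\|_{-1}\le1$;
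\item[(2)] $\sum_i\br{z_i}^{-b}\le1$;
\item[(3)] $|F'(z_i)|\ge\br{z_i}^{-b}\kappa(z_i)$ for all $i$;
\item[(4)] $|F|\ge\br z^{-b}\kappa$ on $\partial A$.
\end{enumerate}
We check that $F$ is good with probability tending to $1$. The squared norms in (1) have mean $O(1/\nu)$.

On $\overline A$ we have $\E|F|^2\ge c\kappa^2$, and $\E|F'|^2\le C\br z^2\kappa^2$ by \eqref{eq:cauchy}. By the Kac--Rice formula, the zeros have intensity at most $C\br z^2$ with respect to area, and those violating (3) have intensity at most $C\br z^{-2b}$. The area integral of $\br z^{2-b}$ is $O(1/\nu)$. This handles (2) and (3).

Under (1), the angular derivative of $F$ is at most $C\br z^2\kappa$, by \eqref{eq:point}. So if (4) fails on a boundary circle, then $|F|\le2\br z^{-b}\kappa$ at one of $C\br z^{b+2}$ equally spaced points. This has probability $O(\br z^{2-b})=o(1)$.

\emph{Step 2: interpolation.}
Let $s_0=2b+1$, and let $\mathbf z=(z_1,\dots,z_n)$ list the zeros in $A$ of some good polynomial $F$. We claim that there are $\ell_i\in\cH_M$ with
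\begin{equation}\label{eq:cardinal}
\ell_i(z_j)=1_{i=j},\qquad\|\ell_i\|_{s_0}\le\frac{C\br{z_i}^C}{\kappa(z_i)}.
\end{equation}
In (F) let $Q=1$. In (G), Jensen's formula for the radii $1$ and $r$, with (1) and (4), shows that $F$ has at least $cN_0/\log N_0$ zeros in $B_r$. Let $Q$ be the monic polynomial formed from $\lceil2(s_0+1)/\a\rceil$ of them. Put
\[
\ell_i(z)=\frac{F(z)}{(z-z_i)F'(z_i)}\cdot\frac{Q(z_i)}{Q(z)} .
\]
In (G), \eqref{eq:cardinal} follows from (1), (3) and repeated use of Lemma~\ref{lem:divide}. In (F) one application suffices, since $\|\cdot\|_{s_0}\le(3\nu)^{s_0+1}\|\cdot\|_{-1}$ on $\cH_M$.

\emph{Step 3: a change of variables for fixed $\mathbf z$.}
Fix such a $\mathbf z$ and one family $(\ell_i)$. Write $\tilde G=G+\cR G$, and define an affine map of $\cH_M$ by
\[
\mathcal SG=G+\sum_i(\cR G)(z_i)\,\ell_i .
\]
Then $(\mathcal SG)(z_i)=\tilde G(z_i)$ for all $i$. Negligibility, \eqref{eq:cardinal} and (2) give $\|\mathcal SG-G\|_{s_0}\le o(1)(1+\|G\|_{-1})$. Here and below the errors are uniform in $\mathbf z$. The same bounds, summed over the rank one terms, show that the linear part of $\mathcal S$ differs from $I$ by $o(1)$ in trace norm. Thus $\mathcal S$ is invertible, with Jacobian $1+o(1)$.

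Now let $F$ be \emph{any} good polynomial with zeros $\mathbf z$ in $A$, and let $G=\mathcal S^{-1}F$. Then $\|G-F\|_{s_0}=o(1)$. By \eqref{eq:point} and \eqref{eq:cauchy},
\[
|\tilde G-F|\le o(1)\br z^{-2b-1}\kappa\ \text{ on }A^+,\qquad
|\tilde G'-F'|\le o(1)\br z^{-2b}\kappa\ \text{ on }A .
\]
By (4), $\tilde G$ and $F$ have the same winding numbers on the boundary circles. Since $\tilde G$ vanishes on $\mathbf z$, it follows that $\sZ(\tilde G)=\sZ(F)$. By (2) and (3),
\[
\prod_i|\tilde G'(z_i)|^2=(1+o(1))\prod_i|F'(z_i)|^2 .
\]
By (1), the Gaussian density $\mathsf g$ with covariance $\Sigma$ satisfies $\mathsf g(G)=(1+o(1))\mathsf g(F)$.

\emph{Step 4: integration over $\mathbf z$.}
Let $\mathcal B$ be a measurable set of values of $\sZ$. The coarea formula, in its Kac--Rice form, gives
\[
\P\{\sZ(F+\cR F)\in\mathcal B\}\ge\sum_n\frac1{n!}\int d\mathbf z\int
1_{\{\sZ(\tilde G)\in\mathcal B,\ \tilde G^{-1}(0)\cap A=\mathbf z\}}
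\prod_i|\tilde G'(z_i)|^2\,\mathsf g(G)\,\delta_0(\tilde G(\mathbf z))\,dG .
\]
Here $\mathbf z$ ranges over the tuples in $A^n$ for which the affine map $G\mapsto\tilde G(\mathbf z)\in\C^n$ is onto, and $\delta_0(\tilde G(\mathbf z))\,dG$ is the coarea measure on its zero fibre. By Step 3, these tuples include the zero lists of all good polynomials.

The same formula, with $\cR=0$ and the additional indicator of goodness, is an equality for $\P\{\sZ(F)\in\mathcal B,\ F\text{ good}\}$. For each fixed $\mathbf z$, substitute $G=\mathcal S^{-1}F$ in the inner integral above. By Step 3, it is at least $1-o(1)$ times the inner integral for good $F$. Hence
\[
\P\{\sZ(F+\cR F)\in\mathcal B\}\ge\P\{\sZ(F)\in\mathcal B\}-o(1),
\]
uniformly in $\mathcal B$. This is the assertion.
\end{proof}

\end{document}
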